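\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mr}{\mathfrak{r}}
\newcommand{\oK}{\overline{K}}
\newcommand{\xa}{\widehat{x}^{(a)}}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\RiskOpt}{\mathrm{RiskOpt}}

\title{Aggregating estimates without saddle points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Juditsky and
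Nemirovski \cite{JN22} on adaptive estimation over a finite union of convex
compact sets in a simple observation scheme. The estimate, the assumptions and
the constants are theirs. The original argument rests on a saddle point theorem
for tests of convex hypotheses. We replace that theorem with a one-line
inequality for the Hellinger affinity along a segment, followed by Fatou's
lemma. The same inequality supplies the concavity needed to compare the risk
with the minimax one. The proof uses no minimax theorem, no coercivity argument
and no differentiation.
\end{abstract}

\section{Introduction}
This note is about choosing, from the data, one of several estimates, each
designed for its own observation model. The Gaussian case already shows what is
at stake.
\begin{quotation}
\noindent{\bf Problem I.} There are $N$ models, the $j$th consisting of a convex
compact set $X_j\subset\bR^n$ and a matrix $A_j$. We see independent vectors
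\[
\omega_k=A_ix+\xi_k,\qquad \xi_k\sim\mathcal{N}(0,I_m),\qquad 1\le k\le \oK+K,
\]
where both $i$ and $x\in X_i$ are unknown. The first $\oK$ observations produce
points $x_1,\dots,x_N$, and $x_j$ is known to be close to $x$ with high
probability \emph{if} the $j$th model is the true one. Using the other $K$
observations, we must pick one of these points which is close to $x$ in a
prescribed seminorm.
\end{quotation}
Selection by pairwise comparisons goes back to Lepski \cite{Lep} and, in the
form of tests between sets of distributions, to Le Cam \cite{LC} and Birg\'e
\cite{B06}. Juditsky and Nemirovski \cite{JN22} solved Problem~I by such
comparisons in every \emph{simple observation scheme}, a class which includes the
Gaussian, Poisson and discrete models. Their principal result
\cite[Theorem~1]{JN22} bounds the risk of the selected point through the risks of
the individual estimates and the minimax risks over the unions
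$X_i\cup X_j$.\footnote{Numbering refers to the arXiv version of \cite{JN22}.}

The deepest ingredient of their proof is imported from Goldenshluger, Juditsky
and Nemirovski \cite[Theorem~2.1]{GJN}; see also \cite{JNbook}. It says that two
convex sets of parameters can be tested against each other by the likelihood
ratio of their Hellinger-closest pair, with risk at most the affinity of that
pair. It is obtained there by setting up a convex-concave game between
parameters and detectors, proving that the game has a saddle point although the
space of detectors is unbounded, and identifying the optimal detector.

For sets of distributions which are convex \emph{under mixing}, the corresponding
fact is classical \cite{LC,B84}. Under suitable regularity it follows from
first-order optimality conditions; see \cite[Proposition~4.2]{B84} and, for a
recent treatment with R\'enyi divergences, \cite[Theorem~2]{VE}. That argument
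uses the linearity of the density along a segment, which fails along a segment
of Gaussian means or Poisson intensities. For these two particular schemes the
optimality conditions can be written out from explicit formulas
\cite[Section~2.3]{GJN}, but the theorem of \cite{JN22} concerns all simple
schemes.

\paragraph{The idea of the proof} is to join the closest pair to any other pair
by a segment, and to examine the likelihood ratio of an \emph{intermediate} point
of the segment. Keep this ratio frozen, and consider the product of the
expectations of its square root and of its inverse square root, as a function of
the pair of true parameters. This function is log-concave by assumption. At the
closest pair it is at least the squared maximal affinity, by the Cauchy--Schwarz
inequality. At the intermediate point it is at most that number. Hence it is at
most that number at the far end of the segment. Letting the intermediate point
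return to the closest pair gives the risk bound for the test.

Letting a point slide back along a segment is an old device. It appears in
Minty's lemma \cite{Minty} and in classical proofs of minimax theorems
\cite[Chapter~VI]{ET}. The variational formula for the affinity, and its use to
prove log-concavity, come from \cite{JN09,GJN}. Our contribution is the
observation that together they prove the testing bound directly, in every simple
scheme. The remaining steps are those of \cite{JN22} in condensed form: a union
bound, Le Cam's two-point bound, and a contraction towards a common point which
was used earlier in \cite{JN20}.

\paragraph{Outline.} Section~\ref{sec:prelim} defines simple observation schemes
and states the three facts about the affinity which we need.
Section~\ref{sec:adapt} describes the estimate and states Theorem~1 and
Corollary~1 of \cite{JN22}. The appendix contains complete proofs, which use no
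result from the statistical papers cited above. We do not revisit the later parts
of \cite{JN22}, on Euclidean seminorms, point aggregation and ellitopes.

\section{Preliminaries: Hellinger affinity and tests of convex hypotheses}
\label{sec:prelim}
\subsection{Simple observation schemes}
A \emph{simple observation scheme} (o.s.) \cite{GJN,JNbook} consists of
\begin{itemize}
\item a Polish space $\Omega$ with a $\sigma$-finite Borel measure $\Pi$ of full
support;
\item probability densities $p_\mu$ with respect to $\Pi$, indexed by a
relatively open convex set $\cM$ in a Euclidean space, with $p_\mu(\omega)$
positive and continuous in $(\mu,\omega)$;
\item a finite-dimensional linear space $\cF$ of continuous functions on
$\Omega$, containing the constants and all functions $\ln(p_\mu/p_\nu)$, such
that
\begin{equation}\label{eq:simple}
\mu\mapsto\ln\bE_\mu[e^{\phi}]\quad\text{is finite and concave on $\cM$ for every
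$\phi\in\cF$.}
\end{equation}
\end{itemize}
Here $\bE_\mu$ is the expectation under $p_\mu$. We write $\bP_\mu^K$ for the law
of $K$ independent observations $\omega^K=(\omega_1,\dots,\omega_K)$ drawn from
$p_\mu$. The \emph{Hellinger affinity} of $\mu,\nu\in\cM$ is
\[
\varrho(\mu,\nu)=\int_\Omega\sqrt{p_\mu p_\nu}\,d\Pi\in(0,1].
\]

\subsection{Testing a pair of convex hypotheses}\label{sec:test}
Let $M_1,M_2\subset\cM$ be nonempty, convex and compact, and let
$(\mu_*,\nu_*)$ maximize $\varrho$ on $M_1\times M_2$. The test $\cT^K$ accepts
$M_1$ and rejects $M_2$ if
\[
\prod_{k=1}^Kp_{\mu_*}(\omega_k)\ \ge\ \prod_{k=1}^Kp_{\nu_*}(\omega_k),
\]
and does the opposite otherwise. Its \emph{risk} is the supremum, over
$\chi\in\{1,2\}$ and $\mu\in M_\chi$, of the $\bP^K_\mu$-probability of rejecting
$M_\chi$. The following facts are known \cite{GJN}; what is new is the proof of
the second.

\begin{proposition}\label{prop}
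In a simple o.s.\ the following hold.
\begin{enumerate}
\item[\rm(i)] The function $\ln\varrho$ is concave and continuous on
$\cM\times\cM$. In particular, $(\mu_*,\nu_*)$ exists.
\item[\rm(ii)] The risk of $\cT^K$ is at most $\varrho(\mu_*,\nu_*)^K$.
\item[\rm(iii)] Let $\epsilon\in(0,1/2)$. If an event $S$ satisfies
$\bP_\mu^{K}(S)\ge1-\epsilon$ and $\bP_\nu^{K}(S)\le\epsilon$, then
$\varrho(\mu,\nu)^{K}\le2\sqrt{\epsilon(1-\epsilon)}$.
\end{enumerate}
\end{proposition}

\section{Adaptive estimation over a union of convex sets}\label{sec:adapt}
\subsection{Problem setting}
We fix a simple o.s., a seminorm $\|\cdot\|$ on $\bR^n$, a tolerance
$\epsilon\in(0,1/2)$, positive integers $\oK$ and $K$, and $N\ge2$ models. The
$j$th model is a nonempty convex compact set $X_j\subset\bR^n$ together with an
affine map $\cA_j$ such that $\cA_j(X_j)\subset\cM$. Observations \emph{stem
from} $(j,x)$, where $x\in X_j$, if they are drawn independently from
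$p_{\cA_j(x)}$.

\paragraph{Risks.} For a nonempty set $\cJ\subset\{1,\dots,N\}$, a level
$\alpha\in(0,1)$ and a Borel estimate $\widehat x:\Omega^M\to\bR^n$, put
\begin{gather*}
\Risk^{\cJ}_{\alpha,M}[\widehat x]=\inf\big\{r\ge0:\
\bP^M_{\cA_j(x)}\{\|\widehat x-x\|>r\}\le\alpha\ \ \forall(j\in\cJ,\ x\in X_j)\big\},\\
\RiskOpt^{\cJ}_{\alpha,M}=\inf_{\widehat x}\Risk^{\cJ}_{\alpha,M}[\widehat x].
\end{gather*}
The first infimum is attained whenever it is finite. We are also given
preliminary estimates $\widetilde x_j:\Omega^{\oK}\to\bR^n$ and reals $\mr_j$ with
\begin{equation}\label{eq:pilot}
\Risk^{\{j\}}_{\epsilon,\oK}[\widetilde x_j]\le\mr_j,\qquad 1\le j\le N.
\end{equation}

\paragraph{Notation.} We set
\[
\delta=\frac{\epsilon}{N-1},\qquad
\vartheta=\frac{\ln(4\epsilon(1-\epsilon))}{2\ln\delta},\qquad
\varrho_{ij}(u,v)=\varrho(\cA_i(u),\cA_j(v)).
\]
Thus $\delta^{\vartheta}=2\sqrt{\epsilon(1-\epsilon)}$, and $0<\vartheta\le1$
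because $\delta^2\le4\epsilon(1-\epsilon)<1$. A maximum over the empty set is
$0$.

\subsection{Construction}
The estimate $\xa$ of \cite[Section~3.2]{JN22} uses $\oK+K$ observations as
follows.
\begin{enumerate}
\item From the first $\oK$ observations compute the points $x_j=\widetilde x_j$
and the convex compact sets
\[
B_j=\{u\in X_j:\ \|u-x_j\|\le\mr_j\}.
\]
Discard every index $j$ for which $B_j$ is empty.
\item For each pair of remaining indices form the test $\cT^K$ of
Section~\ref{sec:test} between $\cA_i(B_i)$ and $\cA_j(B_j)$.\footnote{For
$\xa$ to be a random variable, the maximizers defining the tests must be Borel
functions of $(x_i,x_j)$. This is tacit in \cite{JN22}. Such a choice exists,
since a continuous function on a closed set with compact sections has a Borel
selection of maximizers over these sections \cite{BP}.} Call the pair
\emph{good} if the risk of this test is at most $\delta$.\footnote{One may also
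read \cite{JN22} as using the bound of Proposition~\ref{prop}(ii) in place of
the exact risk, or as reducing $N$ to the number of remaining indices. The proof
covers these readings as well. It needs only that the risks in the good pairs
containing a given index sum to at most $\epsilon$, and that every pair with
$\max_{B_i\times B_j}\varrho_{ij}^K\le\delta$ is good.}
\item Run the tests of the good pairs on the last $K$ observations. A remaining
index is \emph{admissible} if none of these tests rejects it. Output $\xa=x_j$
for the smallest admissible $j$, or $\xa=x_1$ if there is none.
\end{enumerate}

\subsection{Risk analysis}
The \emph{separation risk} and the \emph{pairwise minimax risk} of models $i$
and $j$ are
\[
\mr^K_{ij}(\delta)=\tfrac12\max\big\{\|u-v\|:\ u\in X_i,\ v\in X_j,\
\varrho_{ij}(u,v)^K\ge\delta\big\},\qquad
R_{ij}=\RiskOpt^{\{i,j\}}_{\epsilon,\oK}.
\]

\begin{theorem}[{\cite[Theorem~1]{JN22}}]\label{thm}
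The bound
\begin{equation}\label{eq:main}
\Risk^{\{i\}}_{2\epsilon,\oK+K}[\xa]\ \le\ 2\mr_i+\max_{j<i}\,[\mr_j+2d_{ij}]
\qquad\forall i\le N
\end{equation}
holds in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $K$ is arbitrary and $d_{ij}=\mr^K_{ij}(\delta)$.
\item[\rm(b)] $K\ge\vartheta^{-1}\oK$ and $d_{ij}=R_{ij}$.
\item[\rm(c)] For all $i,j$ there is $w\in X_i\cap X_j$ with
$\cA_i(w)=\cA_j(w)$, and $d_{ij}=\max\{1,\oK/(\vartheta K)\}\,R_{ij}$. In
particular, $d_{ij}=\vartheta^{-1}R_{ij}$ may be used whenever $K\ge\oK$.
\end{enumerate}
\end{theorem}

These are the three bounds of \cite{JN22}, with two minor gains: equality is
allowed in (b), and (c) covers every $K\ge1$.

\begin{corollary}[{\cite[Corollary~1]{JN22}}]\label{cor}
Suppose that $\mr_j\le\theta\,\RiskOpt^{\{j\}}_{\epsilon,\oK}$ for all $j$. Let
$C=3\theta+2$ in case {\rm(b)}, and $C=3\theta+2\vartheta^{-1}$ in case {\rm(c)}
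with $K\ge\oK$. Then
$\Risk^{\{i\}}_{2\epsilon,\oK+K}[\xa]\le C\max_{j\le i}R_{ij}$ for every $i$, and
\[
\RiskOpt^{\{1,\dots,N\}}_{2\epsilon,\oK+K}\le
\Risk^{\{1,\dots,N\}}_{2\epsilon,\oK+K}[\xa]\le C\max_{i,j}R_{ij}\le
C\,\RiskOpt^{\{1,\dots,N\}}_{\epsilon,\oK}.
\]
\end{corollary}

\paragraph{Discussion.} Theorem~\ref{thm} contains Proposition~\ref{prop}(ii) up
to a factor of $2$, so no complete proof of it can avoid the testing problem.
Indeed, take $N=2$, $X_j=M_j\times\{j\}$, $\cA_j(\mu,s)=\mu$ and
$\|(\mu,s)\|=|s|$, with constant preliminary estimates $\widetilde x_j\in X_j$
and $\mr_j=0$. If $\varrho(\mu_*,\nu_*)^K<\epsilon$, the separation risk
vanishes. By (a), the last coordinate of $\xa$ then identifies the true
hypothesis, from $K$ observations, with error probability at most $2\epsilon$.

Of the definition of a simple o.s., our argument uses only the positivity of the
densities, their continuity in $\mu$, and \eqref{eq:simple} for the functions
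$\phi=\frac12\ln(p_\nu/p_\mu)$. The finite dimension of $\cF$ plays no role.

\appendix
\section{Proofs}
\subsection{Proof of Proposition \ref{prop}}
\paragraph{1$^o$.} For $z=(\mu,\nu)\in\cM\times\cM$ and a positive Borel function
$f$ on $\Omega$, let
\[
D(f;z)=\bE_\mu[f]\;\bE_\nu[1/f],\qquad f_z=\sqrt{p_\nu/p_\mu}.
\]
The Cauchy--Schwarz inequality and direct substitution give, respectively,
\begin{equation}\label{eq:cs}
D(f;z)\ge\varrho(z)^2\qquad\text{and}\qquad
\bE_\mu[f_z]=\bE_\nu[1/f_z]=\varrho(z).
\end{equation}
Since $\pm\ln f_z\in\cF$, the function $\ln D(f_z;\cdot)$ is finite and concave
by \eqref{eq:simple}. Therefore, on any segment $z_t=(1-t)z_0+tz_1$,
$0\le t\le1$, in $\cM\times\cM$,
\begin{equation}\label{eq:key}
\boxed{\ \varrho(z_t)^2=D(f_{z_t};z_t)\ \ge\
D(f_{z_t};z_0)^{1-t}\,D(f_{z_t};z_1)^{t}\ \ge\
\varrho(z_0)^{2(1-t)}\,D(f_{z_t};z_1)^{t}.\ }
\end{equation}
As $D(f_{z_t};z_1)\ge\varrho(z_1)^2$, this shows that $\ln\varrho$ is concave. A
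finite concave function on a relatively open convex set is continuous, and (i)
follows.

\paragraph{2$^o$.} Take $z_0=(\mu_*,\nu_*)$ and any $z_1\in M_1\times M_2$, and
write $\varrho_*=\varrho(z_0)$, $f_*=f_{z_0}$. The segment lies in
$M_1\times M_2$, so $\varrho(z_t)\le\varrho_*$, and \eqref{eq:key} gives
\[
D(f_{z_t};z_1)\le\varrho_*^2,\qquad 0<t\le1.
\]
As $t\to0$ we have $f_{z_t}\to f_*$ pointwise. Fatou's lemma, applied to each of
the two factors of $D$, yields $D(f_*;z_1)\le\varrho_*^2$. When $z_1=(\mu,\nu_*)$
or $z_1=(\mu_*,\nu)$, one of these factors equals $\varrho_*$ by \eqref{eq:cs}.
Hence
\[
\bE_\mu[f_*]\le\varrho_*\quad\forall\mu\in M_1,\qquad\qquad
\bE_\nu[1/f_*]\le\varrho_*\quad\forall\nu\in M_2.
\]
The test rejects $M_1$ only if $\prod_kf_*(\omega_k)\ge1$, and rejects $M_2$ only
if $\prod_k1/f_*(\omega_k)\ge1$. Independence and Markov's inequality now give
(ii).

\paragraph{3$^o$.} Apply the inequality in \eqref{eq:cs} to the laws $\bP_\mu^K$
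and $\bP_\nu^K$, whose affinity is $\varrho(\mu,\nu)^K$. Take $f=1/c$ on $S$ and
$f=c$ off $S$, where $c=\sqrt{(1-\epsilon)/\epsilon}>1$. Each of the two
expectations is at most $(1-\epsilon)/c+\epsilon c=2\sqrt{\epsilon(1-\epsilon)}$,
which proves (iii).\qed

\subsection{Proof of Theorem \ref{thm}}
\paragraph{1$^o$.} Let the observations stem from $(i,x)$. By \eqref{eq:pilot},
$x\in B_i$ with probability at least $1-\epsilon$. Given first $\oK$ observations
for which $x\in B_i$, each of the at most $N-1$ tests involving $i$ which are run
rejects $i$ with probability at most $\delta$. So, with probability at least
$1-2\epsilon$, we have $x\in B_i$ and $i$ is admissible.

On this event $\xa=x_j$ with $j\le i$. If $j=i$, the error is at most $\mr_i$.
If $j<i$, the pair $\{i,j\}$ is not good, since otherwise its test would have
rejected one of two admissible indices. By Proposition~\ref{prop}(ii), there are
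then $u\in B_i$ and $v\in B_j$ with
\begin{equation}\label{eq:witness}
\varrho_{ij}(u,v)^K>\delta .
\end{equation}
Going from $x$ to $x_j$ through $x_i$, $u$ and $v$, we get
\[
\|x-\xa\|\le2\mr_i+\|u-v\|+\mr_j .
\]
It remains to deduce $\|u-v\|\le2d_{ij}$ from \eqref{eq:witness}. In case (a)
this is the definition of $\mr^K_{ij}(\delta)$.

\paragraph{2$^o$.} Let $t=\min\{1,\vartheta K/\oK\}$. In case (b) we have $t=1$,
and we put $(u',v')=(u,v)$. In case (c) we put $u'=(1-t)w+tu$ and
$v'=(1-t)w+tv$. In both cases $u'\in X_i$, $v'\in X_j$,
$\|u'-v'\|=t\|u-v\|$, and $\varrho_{ij}(u',v')\ge\varrho_{ij}(u,v)^t$. In case
(c) the last inequality follows from Proposition~\ref{prop}(i) and
$\varrho_{ij}(w,w)=1$. Thus \eqref{eq:witness} gives
\begin{equation}\label{eq:close}
\varrho_{ij}(u',v')^{\oK}>\delta^{t\oK/K}\ge\delta^{\vartheta}
=2\sqrt{\epsilon(1-\epsilon)}.
\end{equation}
Suppose that $\|u'-v'\|>2R_{ij}$. Then there are $r<\frac12\|u'-v'\|$ and a
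$\oK$-observation estimate $\bar x$ whose error exceeds $r$ with probability at
most $\epsilon$, both under $(i,u')$ and under $(j,v')$. The event
$S=\{\|\bar x-u'\|\le r\}$ has probability at least $1-\epsilon$ under $(i,u')$,
and at most $\epsilon$ under $(j,v')$. By Proposition~\ref{prop}(iii), this
contradicts \eqref{eq:close}. Hence $\|u-v\|\le2R_{ij}/t$, which is (b) and (c).
Finally, $1/t\le\vartheta^{-1}$ when $K\ge\oK$.\qed

\subsection{Proof of Corollary \ref{cor}}
Minimax risks do not decrease when $\cJ$ is enlarged, so $\mr_i$ and $\mr_j$ are
both at most $\theta R_{ij}$. Substituting in \eqref{eq:main} gives the first
bound. Taking the maximum over $i$ gives the others.\qed

\end{document}
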